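# Exactly Solvable Two-Parameter Model of Alpha-Relaxation and Aging in Glasses

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**. The $\alpha$-relaxation times of many glass-formers fall on a master curve with two material parameters and three universal constants (arXiv:2507.17490). That curve, taken from the two-state, two-(time)scale (TS2) theory, rests on an assumed mean barrier and describes a single equilibrium time. Here, we derive it from a lattice model with local, reversible dynamics, whose mean structural relaxation time we find exactly in any dimension. TS2 is one limit of the solution. A second limit needs only two constants, and we prove that it stays within 0.12 decade of the TS2 curve above $T_g$ for all 35 glass-formers of that study. With a third constant, the model gives the width of the relaxation spectrum as an explicit function of fragility. We also obtain the exact mean aging time after a temperature jump of any size, with no further parameter and no material time. The width and aging laws remain to be tested against data.

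*Introduction.* Near the glass transition, structural relaxation is super-Arrhenius in temperature, nonexponential in time, and nonlinear in the size of a temperature change [1,2]. These features are usually treated separately. The first is fitted by the Vogel-Fulcher-Tammann-Hesse (VFTH) equation or non-divergent alternatives [3,4], the second by a stretched exponential, and the third by the Tool-Narayanaswamy (TN) material time [5,6]. Two-state theories [7,8] attribute the slowdown to solid-like clusters and take the barrier to be linear in their mean fraction. Fluctuations are retained in facilitated spin models [9,10], where mostly bounds and asymptotics are known, in numerical models of local free volume [11,12], and in first-passage models of independent two-level units [13].

Recently, Ginzburg, Gendelman, Casalini, and Zaccone [14] extended their analysis of polymers [15] and collapsed the data for 35 glass-formers onto the TS2 function,

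$$\ln\frac{\tau_{\rm TS2}}{\tau_{el}}=\frac{E_1+(E_2-E_1)\psi}{k_BT},\qquad \psi=\left[1+\exp\left(\frac{\Delta S}{k_B}-\frac{\Delta H}{k_BT}\right)\right]^{-1}. \tag{1}$$

Here, $\psi$ is the equilibrium solid fraction. The material parameters are $\tau_{el}$ and $T_x=\Delta H/\Delta S$, and the constants are $E_1/k_BT_x=50$, $E_2/k_BT_x=150$, and $\Delta S/k_B=16$. The same law has since been applied to the slow Arrhenius process [16]. A recent review [17] anticipates that it could predict aging a priori, and names the material-time assumption as a limitation of the existing analysis. Here, we derive equation 1 from a many-body dynamics, remove one of its constants, and extend the two-parameter description to the spectral width and to nonlinear aging. All proofs are in the Supporting Information (SI).

*The lattice model and its relaxation time.* Consider a periodic $d$-dimensional lattice of $V$ sites. Site $x$ is solid ($\eta_x=1$) or liquid ($\eta_x=0$), and may also carry an orientation with finitely many equally likely values. In equilibrium, all these variables are independent and $\langle\eta_x\rangle=\psi$. A *region* is any cube of $N=\ell^d$ sites, and the lattice period is at least $2\ell$. Regions overlap, so that each site belongs to $N$ of them.

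The state of site $x$ is redrawn from its equilibrium distribution at a rate $1/t_x$. In a pure liquid, $t_x=\tau_1\equiv\tau_{el}e^{E_1/k_BT}$. Each solid cluster slows its region by a factor $1+\theta$, with $\theta>0$. Thus, a region $A$ containing $x$ assigns to it the time $\tau_1(1+\theta)^{n(A\setminus x)}$, where $n$ counts solid sites.

We allow any $t_x$ that does not depend on the state of $x$ and lies between the harmonic and arithmetic means of these $N$ times. Every such rule obeys detailed balance. The geometric mean corresponds to averaging the barriers. The arithmetic mean, which we call the *series rule*, is

$$t_x=\frac{\tau_1}{N}\sum_{A\ni x}(1+\theta)^{n(A\setminus x)}. \tag{2}$$

Let $\Phi(t)$ be the normalized equilibrium correlation function of $\sum_x f_x$, where $f_x$ is a given nonconstant function of the state of site $x$. Examples are the enthalpy and the dipole moment. For every allowed rule and every such observable, the mean relaxation time $\tau=\int_0^\infty\Phi\,dt$ satisfies (SI Section 1)

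$$\tau_-\equiv\tau_1\left[1-\frac{\theta\psi}{1+\theta}\right]^{-(N-1)}\le\ \tau\ \le\ \tau_1(1+\theta\psi)^{N-1}\equiv\tau_+ . \tag{3}$$

For the series rule, the solid fraction (and hence the enthalpy) attains the upper bound exactly (SI Section 2),

$$\tau=\tau_1(1+\theta\psi)^{N-1}. \tag{4}$$

Equation 4 holds for all $d$, $N$, $\theta$, and $\psi$, although the environment of each site keeps changing while that site waits.

The upper bound is an application of Thomson's principle [18,19]. It is attained because the times in equation 2 are the increments of a single function of the configuration, an analogue of the gradient condition for lattice gases [20]. Closed forms for mean times are familiar for one relaxing coordinate [21]. We are not aware of an earlier one for a facilitated model with overlapping regions in arbitrary dimension.

*The master curve with two constants.* First, let each solid cluster add $(E_2-E_1)/(N-1)$ to the barrier, so that $(N-1)\ln(1+\theta)=(E_2-E_1)/k_BT$. Then, for every allowed rule and observable (SI Section 3),

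$$\left|\ln\frac{\tau}{\tau_{\rm TS2}}\right|\le\frac{1}{8(N-1)}\left(\frac{E_2-E_1}{k_BT}\right)^2. \tag{5}$$

Thus, TS2 is the large-region limit of the whole class of models. In that limit, however, $\Phi$ tends uniformly to a single exponential, so the observed stretching is lost.

Stretching survives in a second, *dilute* limit. We use the series rule, keep $\theta$ fixed and independent of temperature, and let $N\to\infty$ at fixed $Ne^{-\Delta S/k_B}$. A region then offers many positions but holds a finite mean number of clusters, and equation 4 becomes

$$\ln\frac{\tau}{\tau_{el}}=\rho z+K,\qquad K=Be^{z},\qquad z=\frac{\Delta H}{k_BT}. \tag{6}$$

The material parameters are $\tau_{el}$ and $\Delta H$. Only two constants remain, $\rho=E_1/\Delta H$ and $B=\theta Ne^{-\Delta S/k_B}$. Related exponential laws appear in Refs. [3,4]. Here, the form is an exact consequence of the dynamics.

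We identify this structural time with the $\alpha$-time, as Ref. [15] does for volume relaxation. For other observables, equation 3 places $\ln(\tau/\tau_1)$ between $K/(1+\theta)$ and $K$.

Let us keep the values of $\tau_{el}$ and $T_x$ tabulated in Ref. [14], and choose $\Delta H=15k_BT_x$, $\rho=10/3$, and $B=(200/3)e^{-15}$. With $y=T_x/T$,

$$\ln\frac{\tau}{\tau_{el}}=50y+\frac{200}{3}e^{15(y-1)}. \tag{7}$$

We prove in SI Section 4 that

$$\left|\log_{10}\frac{\tau}{\tau_{\rm TS2}}\right|<0.12\qquad\text{for all } 0<y\le0.925. \tag{8}$$

All 35 materials have $T_x/T_g\le0.925$, so equation 8 covers every one of them at every $T\ge T_g$. By the triangle inequality, replacing TS2 with equation 7 changes the mean absolute residual of any such data set by less than 0.12 decade, without refitting. For comparison, the residuals reported in Ref. [14] average 0.31 decade. A VFTH curve would need still fewer constants, but none stays within 0.2 decade of TS2 over the fitted range (SI Section 4).

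Equation 7 contains no $E_2$ and has no low-temperature Arrhenius region. At the accuracy of the collapse, therefore, the data above $T_g$ do not establish that region.

*Fragility and spectral width.* We measure the width of the spectrum by $R=\tau^{-2}\int_0^\infty t\,\Phi\,dt$, its second moment divided by its squared mean. A single exponential has $R=1$. For the series rule and the solid fraction, we find (SI Section 5)

$$R=\frac{1}{N^2\epsilon}\sum_{\mathbf r}\left[(1+\epsilon)^{o(\mathbf r)}-1\right],\qquad \epsilon=\frac{\theta^2\psi(1-\psi)}{(1+\theta\psi)^2}, \tag{9}$$

where $o(\mathbf r)$ is the number of sites shared by two regions displaced by $\mathbf r$. In the dilute limit, both $R$ and the fragility $m=d\log_{10}\tau/d(T_g/T)$ are increasing functions of the value of $K$ at $T_g$,

$$R=\sum_{k=1}^\infty\frac{(\theta K)^{k-1}}{k!}\left(\frac{2}{k+1}\right)^d,\qquad m=\frac{(\rho+K)\ln(K/B)}{\ln10}. \tag{10}$$

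Equation 10 is a parametric relation between stretching and fragility. Its one new constant, $\theta$, takes the place of the constant removed above. A different relation of this kind was obtained from barrier fluctuations by Xia and Wolynes [22].

A stretched exponential $\exp[-(t/t_0)^\beta]$ has $R=\beta\,\Gamma(2/\beta)/\Gamma(1/\beta)^2$ [23], which lets us assign an effective $\beta$ to each $R$. In Table 1, we take $d=3$ and $\theta=1/3$, chosen so that $\beta\approx1/2$ for $m\approx100$. The trend follows the empirical correlation $m\approx250-320\beta$ [24], although our exponents are higher by about 0.05 to 0.2.

*Table 1. Fragility and spectral width at $T_g$ from equation 10.*

| $T_x/T_g$ | 0.75 | 0.80 | 0.85 | 0.875 | 0.90 | 0.925 |
|---|---|---|---|---|---|---|
| $K$ | 1.57 | 3.32 | 7.03 | 10.2 | 14.9 | 21.6 |
| $m$ | 24 | 35 | 57 | 77 | 107 | 151 |
| $R$ | 1.08 | 1.19 | 1.51 | 1.92 | 2.93 | 6.67 |
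| Effective $\beta$ | 0.93 | 0.85 | 0.72 | 0.62 | 0.50 | 0.37 |
| $\beta$ from Ref. [24] | 0.71 | 0.67 | 0.60 | 0.54 | 0.45 | 0.31 |

*Aging and the asymmetry of approach.* We continue with the series rule at constant $\theta$. Let the material start in equilibrium at $T_i$, follow any piecewise continuous program $T(t)$, and finally be held at $T_f$. Its mean solid fraction $\bar\eta(t)$ obeys the exact sum rule (SI Section 6)

$$\int_0^\infty\frac{\bar\eta(t)-\psi[T(t)]}{\tau_1[T(t)]}\,dt=\frac{(1+\theta\psi_i)^N-(1+\theta\psi_f)^N}{N\theta}. \tag{11}$$

The right-hand side depends only on the end points. In particular, the integral vanishes for every closed thermal cycle.

For a single jump, we define the mean aging time as the area under the normalized recovery curve,

$$\tau_{i\to f}=\int_0^\infty\frac{\bar\eta-\psi_f}{\psi_i-\psi_f}\,dt .$$

In the dilute limit, equation 11 gives

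$$\tau_{i\to f}=\tau(T_f)\,\frac{e^{a}-1}{a},\qquad a=K(T_i)-K(T_f). \tag{12}$$

This holds for jumps of any size, and $\theta$ has dropped out. The two parameters of the equilibrium curve thus determine the nonlinear mean aging time, however broad the spectrum is. For example, at $y_f=0.90$, a down-jump from $y_i=0.882$ takes $0.28\,\tau(T_f)$, while an up-jump from $y_i=0.918$ takes $22\,\tau(T_f)$.

Equation 11 also implies a reciprocity between opposite jumps, valid for all $N$, $d$, and $\theta$,

$$\frac{\tau_{i\to f}}{\tau_{f\to i}}=\exp\left[\frac{E_1}{k_B}\left(\frac1{T_f}-\frac1{T_i}\right)\right]. \tag{13}$$

The super-Arrhenius part cancels, so that two jumps near $T_g$ measure the high-temperature activation energy.

Equation 12 is also what Tool's single-exponential equation [5] would give. The new point is that it remains exact for heterogeneous, nonexponential relaxation. This distinguishes the model from TN theory. With the same $a$ and a stretched exponential, TN gives $\tau_{i\to f}/\tau=1+2^{-1/\beta}a+O(a^2)$, whereas equation 12 gives $1+a/2+O(a^2)$.

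*Conclusions.* We have derived the two-parameter master curve from a local dynamics with detailed balance, and shown that two universal constants reproduce it within 0.12 decade. With three constants, the number that TS2 uses for the equilibrium time alone, the model also gives the spectral width at every temperature and the mean aging time after any jump.

These results are exact within the model, but we have fitted no new data. Equation 7 inherits the accuracy of Ref. [14], including its shortcomings at very high temperatures. The series rule was chosen because it is solvable, and the universality of $\theta$ is a hypothesis. The model also predicts that the spectrum broadens on cooling, so it cannot describe materials that strictly obey time-temperature superposition. Equations 10, 12, and 13 provide direct experimental tests.

---

Supporting Information for:

# Exactly Solvable Two-Parameter Model of Alpha-Relaxation and Aging in Glasses

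## 1. Bounds on the relaxation time and the relaxation function

Angular brackets denote equilibrium averages. For a function $g$ of the configuration, let $D_xg$ be $g$ minus its equilibrium average over the state of site $x$. The generator of the dynamics and its quadratic form are

$$\mathcal Lg=-\sum_x\frac{D_xg}{t_x},\qquad \mathcal E(g)=-\langle g\,\mathcal Lg\rangle=\sum_x\left\langle\frac{(D_xg)^2}{t_x}\right\rangle. \tag{S1}$$

Each $D_x$ is an orthogonal projection that commutes with multiplication by $t_x$. Hence $\mathcal L$ is self-adjoint, and it vanishes only on constants. The state space is finite, so $\Phi(t)=\sum_jp_je^{-t/\tau_j}$ with $p_j\ge0$ and $\sum_jp_j=1$. In particular, $\tau=\sum_jp_j\tau_j$.

Independence of the sites gives

$$\left\langle(1+\theta)^{\pm n(A\setminus x)}\right\rangle=\left[1-\psi+\psi(1+\theta)^{\pm1}\right]^{N-1}.$$

Since $t_x$ lies between the harmonic and arithmetic means,

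$$\langle t_x\rangle\le\tau_+,\qquad\langle1/t_x\rangle\le1/\tau_- . \tag{S2}$$

Subtract the mean from $f_x$, and put $F=\sum_xf_x$ and $v=\langle f_x^2\rangle$. Then $D_xF=f_x$ and $\langle F^2\rangle=Vv$. Moreover, $f_x$ is independent of $t_x$, so

$$\sum_j\frac{p_j}{\tau_j}=\frac{\mathcal E(F)}{Vv}=\frac1V\sum_x\left\langle\frac1{t_x}\right\rangle\le\frac1{\tau_-}. \tag{S3}$$

The Cauchy-Schwarz inequality gives $\tau\sum_jp_j/\tau_j\ge1$, and therefore $\tau\ge\tau_-$.

For the upper bound, let $g$ be the mean-zero solution of $-\mathcal Lg=F$. Then $Vv\tau=\langle Fg\rangle=\mathcal E(g)$, and

$$Vv\tau=\sum_x\langle f_xD_xg\rangle\le\Big(\sum_x\langle f_x^2t_x\rangle\Big)^{1/2}\mathcal E(g)^{1/2}\le Vv\,(\tau_+\tau)^{1/2}. \tag{S4}$$

This completes the proof of equation 3.

The shape of $\Phi$ is controlled as well. The derivative of $e^{-t/u}$ with respect to $\ln u$ lies between $0$ and $1/e$, and $(\ln u)^2\le u+u^{-1}-2$. Combining these facts with equations S3 and S4,

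$$\left|\Phi(t)-e^{-t/\tau}\right|\le\frac1e\Big(\sum_jp_j\ln^2\frac{\tau_j}{\tau}\Big)^{1/2}\le\frac1e\left(\frac{\tau_+}{\tau_-}-1\right)^{1/2}. \tag{S5}$$

## 2. Exact solution for the series rule

Define

$$w=\frac1V\sum_A(1+\theta)^{n(A)},\qquad\delta=\frac1V\sum_x(\eta_x-\psi).$$

Changing $\eta_x$ from 0 to 1 increases $w$ by

$$\frac\theta V\sum_{A\ni x}(1+\theta)^{n(A\setminus x)}=\frac{N\theta}{V\tau_1}\,t_x .$$

Consequently, $D_xw=(\eta_x-\psi)N\theta\,t_x/(V\tau_1)$. The waiting time cancels in equation S1, leaving the identity

$$\mathcal Lw=-\frac{N\theta}{\tau_1}\,\delta . \tag{S6}$$

The mean-zero solution of $-\mathcal Lg=\delta$ is thus $g=\tau_1(w-\langle w\rangle)/(N\theta)$, and $D_xg=(\eta_x-\psi)t_x/V$. Using $\langle\delta^2\rangle=\psi(1-\psi)/V$, we obtain

$$\tau=\frac{\langle\delta\,g\rangle}{\langle\delta^2\rangle}=\frac{1}{\psi(1-\psi)}\sum_x\langle(\eta_x-\psi)D_xg\rangle=\langle t_x\rangle=\tau_+ , \tag{S7}$$

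which is equation 4.

## 3. The TS2 and dilute limits

Let $\lambda=\ln(1+\theta)$ and $c(\lambda)=\ln(1-\psi+\psi e^\lambda)$. Then

$$\ln(\tau_\pm/\tau_1)=\pm(N-1)\,c(\pm\lambda).$$

We have $c(0)=0$ and $c'(0)=\psi$. Also, $0\le c''\le1/4$, because $c''$ is the variance of a variable taking the values 0 and 1. Taylor's theorem gives

$$\left|\ln(\tau_\pm/\tau_1)-(N-1)\lambda\psi\right|\le(N-1)\lambda^2/8 . \tag{S8}$$

For $(N-1)\lambda=(E_2-E_1)/k_BT$, equations 3 and S8 yield equation 5. They also show that $\tau_+/\tau_-\to1$ as $N\to\infty$, so that $\Phi$ becomes exponential by equation S5.

In the dilute limit, $\psi\to0$ and $N\theta\psi\to Be^z=K$. Therefore, $\tau_+\to\tau_1e^K$ and $\tau_-\to\tau_1e^{K/(1+\theta)}$. The first of these is equation 6.

## 4. Distance between the master curves

In this section, $\psi=[1+e^{16(1-y)}]^{-1}$, as in Ref. [14], and $K=(200/3)e^{15(y-1)}$. We can write

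$$\ln\frac{\tau}{\tau_{\rm TS2}}=K-100y\psi=K(1-e^{-q}), \tag{S9}$$

$$q(y)=\ln\left[1+e^{16(y-1)}\right]-\ln\frac{3y}{2}+1-y .$$

The function $q$ is convex, with $q'=16\psi-1/y-1$.

*Table S1. Values used in the proof.*

| $y$ | 0.60 | 0.75 | 0.85 | 0.89 | 0.90 | 0.925 |
|---|---|---|---|---|---|---|
| $K$ | 0.1653 | 1.5678 | 7.0266 | 12.803 | 14.875 | 21.643 |
| $q$ | 0.50702 | 0.15037 | −0.00611 | −0.02018 | −0.01620 | 0.01078 |

For the upper bound, note that $K(1-e^{-q})\le\min(K,Kq)$ and that $q$ lies below its chords. There are four intervals.

- For $y\le0.60$, we have $K<0.166$.
- For $0.60\le y\le0.75$, put $u=0.75-y$. Then $q\le0.159(1+15u)$, so $Kq\le1.568\times0.159\,(1+15u)e^{-15u}<0.250$.
- For $0.75\le y\le0.85$, put $u=0.85-y$. Then $q\le1.51u$, so $Kq\le7.027\times1.51\,ue^{-15u}<0.261$.
- For $0.85\le y\le0.925$, we have $q\le0.0108$, so $Kq<0.234$.

The lower bound $K(1-e^{-q})>-0.276$ is equivalent to $G>0$, where $G=q+\ln(1+0.276/K)$. Both terms of $G$ are convex in $y$. Direct evaluation gives

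$$G(0.89)>0.00114,\qquad -0.092<G'(0.89)<0,\qquad G'(0.90)>0.30 .$$

The minimum of $G$ therefore lies in $[0.89,0.90]$. By the tangent at $0.89$, it exceeds $0.00114-0.00092>0$. Since $0.276/\ln10<0.12$, equation 8 follows.

For the comparison with VFTH, take $y=0.55$, $0.70$, $0.85$, and $0.925$, which lie in the range fitted in Ref. [14]. The VFTH form of $\ln\tau$ is a fractional-linear function of $y$, so it preserves cross-ratios. Its three successive increments must then satisfy

$$\frac{b_1b_3}{b_2(b_1+b_2+b_3)}=0.2 , \tag{S10}$$

the value for the increments of $y$ itself. The TS2 increments are $8.030$, $13.999$, and $18.091$. Agreement within 0.2 decade would require $b_1>7.10$, $0<b_2<14.93$, and $b_3>17.16$. The left-hand side of equation S10 increases with $b_1$ and $b_3$ and decreases with $b_2$. It would thus exceed $0.208$, a contradiction.

## 5. Second moment of the spectrum

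With $g$ from Section 2, self-adjointness gives

$$\int_0^\infty t\,\Phi\,dt=\frac{\langle\delta\,\mathcal L^{-2}\delta\rangle}{\langle\delta^2\rangle}=\frac{\langle g^2\rangle}{\langle\delta^2\rangle}=\frac{V\tau_1^2\,\mathrm{Var}(w)}{N^2\theta^2\psi(1-\psi)} . \tag{S11}$$

Write $(1+\theta)^{n(A)}=\prod_{x\in A}(1+\theta\eta_x)$. In the averaged product for two regions, each unshared site contributes $1+\theta\psi$. Each shared site contributes $\langle(1+\theta\eta_x)^2\rangle=(1+\theta\psi)^2(1+\epsilon)$. Thus,

$$\mathrm{Var}(w)=\frac{(1+\theta\psi)^{2N}}{V}\sum_{\mathbf r}\left[(1+\epsilon)^{o(\mathbf r)}-1\right]. \tag{S12}$$

Substituting into equation S11 and dividing by $\tau^2$ gives equation 9.

For cubes, $o(\mathbf r)=N\prod_i(1-|r_i|/\ell)$ if all $|r_i|<\ell$, and it is zero otherwise. In the dilute limit, $N\epsilon\to\theta K$, and equation 9 is a Riemann sum converging to

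$$R=\frac1{\theta K}\int_{[-1,1]^d}\left\{\exp\Big[\theta K\prod_i(1-|u_i|)\Big]-1\right\}d^du . \tag{S13}$$

Expanding the exponential and using $\int_{-1}^1(1-|u|)^kdu=2/(k+1)$ gives the series in equation 10. The fragility follows from equation 6, since $m\ln10=z\,d\ln\tau/dz=z(\rho+K)$ and $z=\ln(K/B)$.

## 6. Aging under an arbitrary thermal history

Equation S6 holds for every configuration at every temperature, and $w$ does not depend on $T$ when $\theta$ is constant. Let $W(t)$ be the average of $w$ in the actual nonequilibrium state. The master equation gives, without any closure,

$$\frac{dW}{dt}=-N\theta\,\frac{\bar\eta(t)-\psi[T(t)]}{\tau_1[T(t)]} . \tag{S14}$$

Initially, $W=(1+\theta\psi_i)^N$. During the final hold, the finite irreducible chain converges exponentially to equilibrium, where $W=(1+\theta\psi_f)^N$. Integrating equation S14 proves equation 11. For a single jump,

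$$\tau_{i\to f}=\tau_1(T_f)\,\frac{(1+\theta\psi_i)^N-(1+\theta\psi_f)^N}{N\theta(\psi_i-\psi_f)} . \tag{S15}$$

The fraction is symmetric in $i$ and $f$, which proves equation 13. In the dilute limit, it tends to $(e^{K_i}-e^{K_f})/(K_i-K_f)$, which proves equation 12.

In the TN description, the normalized recovery is $M(\xi)=e^{-\xi^\beta}$, and the material time $\xi$ obeys $dt\propto e^{aM}d\xi$. Hence,

$$\frac{\tau_{i\to f}}{\tau(T_f)}=\frac{\int_0^\infty Me^{aM}d\xi}{\int_0^\infty M\,d\xi}=1+2^{-1/\beta}a+O(a^2), \tag{S16}$$

as quoted in the main text.
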